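\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\begin{center}
\textbf{\Large On the lcm of the values of a cubic polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every irreducible cubic $f\in\Z[X]$, we show that the least common multiple $L_f(x)$ of $f(1),\ldots,f(x)$ satisfies
$$
\log L_f(x)\sim 2x\log x.
$$
This is the first open case of a conjecture of Cilleruelo~\cite{C}. We also obtain the conjecture for some families of degree $4$, $6$ and $8$, including $X^4+1$, and we deduce it in every degree from Hooley's Hypothesis $R^*$. The proofs use Vojta's height inequality, established in the recent preprint~\cite{OAI}.
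\end{abstract}

\section{Introduction}
Throughout, $x$ is a large integer and $f\in\Z[X]$ is a fixed polynomial of degree $d$, irreducible over $\Q$. We write $(n_1,\ldots,n_k)$ for a gcd, $[n_1,\ldots,n_k]$ for an lcm, and $e(y)=e^{2\pi iy}$. In $e(u\overline{t}/r)$ the bar denotes the inverse modulo $r$, and the whole expression is $0$ if $(t,r)>1$.

The size of the lcm of a $k$-tuple, compared with its product, is well understood on average. Hilberdink and T\'oth~\cite{HT} found the moments of order greater than $-1$. For the moment of order $-1$, Kim~\cite{K} proved
$$
\sum_{n_1,\ldots,n_k\leq x}\frac{n_1\cdots n_k}{[n_1,\ldots,n_k]}=x^kP(\log x)+O(x^{k-\theta_k+\epsilon})\qquad (k\geq3)
$$
with a polynomial $P$ of degree $2^k-k-1$ and an explicit $\theta_k>0$. His starting point is to sort the prime factors by the set of entries which share them. It is much harder to control the shared primes in one prescribed long tuple. The standard example is
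$$
L_f(x)=[f(1),f(2),\ldots,f(x)].
$$
For $f(X)=X$, the formula $\log L_f(x)\sim x$ is the prime number theorem. For $d=2$, Cilleruelo~\cite{C} proved $\log L_f(x)=x\log x+B_fx+o(x)$. He conjectured that
\begin{equation}\label{conj}
\log L_f(x)\sim(d-1)x\log x
\end{equation}
for all $d\geq3$. The upper bound is elementary. Maynard and Rudnick~\cite{MR} proved $\log L_f(x)\gg x\log x$, and Sah~\cite{Sa} improved this to
\begin{equation}\label{sah}
\log L_f(x)\geq(1-o(1))x\log x.
\end{equation}
Rudnick and Zehavi~\cite{RZ} proved a version of (\ref{conj}) for almost all shifts of a polynomial, with shifts growing with $x$; see also Viglino~\cite{Vi}. To our knowledge, (\ref{conj}) was not known for any fixed polynomial of degree $d\geq3$.

In this paper we prove (\ref{conj}) for all cubics. For general $f$ we need the following case of Hooley's Hypothesis $R^*$~\cite{Ho2}, which is open: if $(u,r)=1$ and $I$ is an interval of at most $r$ integers, then
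\begin{equation}\label{Rstar}
\sum_{t\in I}e(u\overline{t}/r)\ll_\epsilon |I|^{1/2}r^{\epsilon}.
\end{equation}

\begin{theorem}\label{main}
Let $d\geq3$. Then (\ref{conj}) holds in each of the following cases.

i) $d=3$.

ii) For any two distinct roots $\alpha,\beta$ of $f$ there are integers $a,b$, not both zero, such that $a\alpha+b\beta$ has degree at most $3$ over $\Q$.

iii) $f$ is arbitrary and (\ref{Rstar}) is true.
\end{theorem}

Case ii) contains every quartic whose Galois group is the Klein four-group. Without (\ref{Rstar}) we do not reach the full conjecture, but we can improve (\ref{sah}) in every degree. Call a prime \emph{repeated} if it divides $f(m)$ for at least two values $1\leq m\leq x$.

\begin{theorem}\label{all}
Let $d\geq3$. For each $\eta>0$ there is $\delta=\delta(f,\eta)>0$ such that
\begin{equation}\label{large}
\#\{p>x^{1+\eta}\ | \ p\textrm{ is repeated}\}\ll x^{1-\delta}.
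\end{equation}
Moreover, there is $c_d>0$ such that
\begin{equation}\label{lower}
\log L_f(x)\geq(1+c_d-o(1))x\log x.
\end{equation}
\end{theorem}

Both theorems depend on Vojta's height inequality~\cite[Conjecture 2.3]{Vo}, proved in a preprint of OpenAI~\cite[Theorem A]{OAI} which is accompanied by a Lean formalization. We use it as a black box, only once, in the form stated as Proposition~\ref{vojta}.

The conjecture amounts to showing that there are $o(x)$ repeated primes. In Section 2 we treat $p>x^{1+\eta}$. The use of Vojta's inequality on blow-ups to bound gcds is due to Silverman~\cite{Si}. Radomskii~\cite{Ra} recently applied the inequality to many points at once in order to count divisors in short intervals. In our problem it confines the pairs $(m,n)$ with a large common prime factor of $f(m)$ and $f(n)$ to curves, which we then analyze.

This argument loses a factor $x^\epsilon$, so it says nothing about $x<p\leq x^{1+\eta}$. These primes are sieved out in Section 3, using an estimate for Weyl sums over roots of congruences. As in Hooley~\cite{Ho1},~\cite{Ho2}, the Weyl sums become short Kloosterman sums along lines in a number field. Heath-Brown~\cite{HB1} estimated such sums when the modulus factors suitably. He could keep a convenient subset of the lines, whereas our upper bound requires almost every point to be covered. We achieve this by varying the direction of the line. Section 4 contains examples and the proof of (\ref{lower}).

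The letters $p$ and $\ell$ denote primes. Implied constants may depend on the polynomials and on fixed parameters such as $\epsilon$.

\section{Large repeated primes}
In this section $d\geq3$. We begin with the usual Chebyshev argument (see~\cite{C},~\cite{MR}).

\begin{lemma}\label{cheb}
Let $Q=\prod_{m\leq x}|f(m)|$, and let $B(x)$ be the number of repeated primes $p>x$. Then
\begin{equation}\label{Q}
\sum_{p>x}v_p(Q)\log p=(d-1)x\log x+O(x)
\end{equation}
and
$$
\log L_f(x)=(d-1)x\log x+O(x+B(x)\log x).
$$
\end{lemma}
\begin{proof}
The polynomial $f$ has $O(1)$ roots modulo any prime power. If it has $\rho_f(p)$ roots modulo $p$, then
$$
v_p(Q)=x\rho_f(p)/p+O(x/p^2+\log x/\log p).
$$
We have $\sum_{p\leq x}\rho_f(p)p^{-1}\log p=\log x+O(1)$ and $\log Q=dx\log x+O(x)$, which gives (\ref{Q}). The primes $p\leq x$ contribute $O(x)$ to $\log L_f(x)$. A prime $p>x$ which is not repeated has the same exponent in $L_f(x)$ as in $Q$. A repeated one contributes $O(\log x)$ to both logarithms.
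\end{proof}

For a divisor $D$ on a projective variety over $\Q$, let $h_D=\lambda_{D,\infty}+\sum_p\lambda_{D,p}$ be a logarithmic Weil height, written as a sum of local heights. The following is the case of~\cite[Theorem A]{OAI} that we need.

\begin{prop}\label{vojta}
Let $V$ be a smooth projective variety over $\Q$ with canonical divisor $K_V$. Let $D$ be a reduced simple normal crossings divisor, $A$ an ample divisor, and $\epsilon>0$. Then
$$
\lambda_{D,\infty}(P)+h_{K_V}(P)\leq\epsilon h_A(P)+O(1)
$$
for all $P\in V(\Q)$ outside a proper Zariski closed subset.
\end{prop}

We deduce a bound for the lcm of a $k$-tuple of gcds. Put $z^*=\max(1,|z|)$.

\begin{lemma}\label{gcd}
Let $k\geq1$ and $\epsilon>0$. There is a nonzero polynomial $\Phi\in\Q[t,u_1,v_1,\ldots,u_k,v_k]$ such that, at every integer point with $\Phi\neq0$, the numbers $d_i=(f(t+u_i),f(v_i))$ satisfy
$$
[d_1,\ldots,d_k]\ll\Big(t^*\prod_{i\leq k}u_i^*v_i^*\Big)^{1+\epsilon}.
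$$
\end{lemma}
\begin{proof}
Embed $\mathbb{A}=\mathbb{A}^{2k+1}$ in $V_0=(\mathbb{P}^1)^{2k+1}$, with boundary $D_0$. Since $f$ is separable, the ideal $I_i$ generated by $f(t+u_i)$ and $f(v_i)$ defines a smooth subscheme $W_i\subset\mathbb{A}$ of pure codimension $2$. By Hironaka's theorem there is a birational morphism $\sigma:V\to V_0$, with $V$ smooth and projective, such that $D=(\sigma^{-1}D_0)_{\rm red}$ has simple normal crossings and each $I_i$ becomes invertible on $U=V\setminus D$. Pulling back logarithmic forms of top degree gives
$$
K_V+D\sim\sigma^*(K_{V_0}+D_0)+J,
$$
where $J$ is effective and $J|_U$ is the divisor of the Jacobian of $\sigma$.

The map $U\to\mathbb{A}$ factors through the blow-up of $W_i$. That blow-up is smooth, and its Jacobian generates the pullback of $I_i$. By the chain rule, the ideal of $J|_U$ is contained in $I_i\OO_U$ for each $i$.

Take an integer point of $\mathbb{A}$ over which $\sigma$ is an isomorphism, and let $P$ be its lift. For every prime $p$,
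$$
\lambda_{D,p}(P)=O(1),\qquad \lambda_{J,p}(P)\geq\max_{i\leq k}v_p(d_i)\log p-O(1),
$$
because $P$ lies in the compact subset $\sigma^{-1}(\Z_p^{2k+1})$ of $U(\Q_p)$. The whole construction extends over $\Z[1/M]$ for some $M$, so both error terms vanish for all but finitely many $p$. Also $\lambda_{J,\infty}$ is bounded below. Hence $h_D=\lambda_{D,\infty}+O(1)$ and $h_J\geq\log[d_1,\ldots,d_k]-O(1)$ at $P$.

The height attached to $-\sigma^*(K_{V_0}+D_0)$ is $h_0=\log(t^*\prod u_i^*v_i^*)$. This divisor is big, so $h_A\ll h_0+1$ outside a proper closed subset. Proposition~\ref{vojta} now gives $h_J\leq(1+\epsilon)h_0+O(1)$ outside a proper closed subset. Choose $\Phi$ vanishing on the images of all excluded sets.
\end{proof}

We also use the following bound of Heath-Brown~\cite[Theorem 15]{HB2}; see also~\cite[Theorem 1]{BHB}. Let $G\in\Z[u,v]$ be absolutely irreducible of degree at most $r$. Let $B_1,B_2\geq2$, and let $T$ be the maximum of $B_1^iB_2^j$ over the monomials $u^iv^j$ of $G$. Then the number of integer zeros of $G$ with $|u|\leq B_1$, $|v|\leq B_2$ is
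\begin{equation}\label{curve}
\ll_{r,\epsilon}T^\epsilon\exp\left(\frac{\log B_1\log B_2}{\log T}\right).
\end{equation}

\begin{proof}[Proof of (\ref{large})]
We may assume $\eta\leq1/2$. Fix $k>2/\eta$, and then $\epsilon>0$ with
\begin{equation}\label{keps}
(1+\epsilon)(1+k+k\eta/2)<k(1+\eta).
\end{equation}
Take $\Phi$ from Lemma~\ref{gcd} and multiply it by $\prod_{i<j}(u_i-u_j)$. Let $r\geq2$ be its total degree, and put
$$
\vartheta=1/(2r^2),\qquad y=\lfloor x^{\eta/2}\rfloor.
$$
For each repeated $p>x^{1+\eta}$ fix $m_p\neq n_p$ in $[1,x]$ with $p\mid f(m_p)$ and $p\mid f(n_p)$. Each $f(m)$ has $O(1)$ prime factors above $x$, so it suffices to bound a set of such primes for which the $m_p$ are distinct.

Cover $[1,x]$ by the intervals $(t,t+y]$ with $y\mid t$ and $0\leq t<x$. Those with $t<x^{2/3}$ contain $O(x^{2/3})$ of the $m_p$. Fix one of the others, and let
$$
\mathcal{C}=\{(m_p-t,n_p)\ | \ t<m_p\leq t+y\}\subset[1,y]\times[1,x].
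$$
We show that $|\mathcal{C}|\ll y^{1-\vartheta}$. The left side of (\ref{large}) is then $O(x^{2/3}+xy^{-\vartheta})$, as required.\\

$\mathbf{1.}$ \emph{The set $\mathcal{C}$ lies on a curve of degree at most $r$ over $\Q$.} Suppose not. Since $t$ is large, $\Phi(t,\cdot)$ is not the zero polynomial. We can then substitute points of $\mathcal{C}$ for $(u_1,v_1),\ldots,(u_k,v_k)$, one after another, keeping the polynomial nonzero at each step. The $u_i$ are distinct, so these points come from $k$ distinct primes. Lemma~\ref{gcd} gives
$$
x^{k(1+\eta)}\leq[d_1,\ldots,d_k]\ll(x^{k+1}y^k)^{1+\epsilon},
$$
which contradicts (\ref{keps}).

It is now enough to show that no irreducible $G\in\Z[u,v]$ of degree at most $r$ vanishes on a subset $\mathcal{C}'\subset\mathcal{C}$ with $|\mathcal{C}'|>y^{1-\vartheta}$. Suppose that one does.\\

$\mathbf{2.}$ \emph{The curve $G=0$ is the graph of a polynomial.} By Cramer's rule, $\mathcal{C}'$ lies on a curve of degree at most $\deg G$ with integer coefficients of size $x^{O(1)}$. As $|\mathcal{C}'|>r^2$, B\'ezout's theorem shows that $G$ itself has coefficients of size $x^{O(1)}$, and that it is absolutely irreducible.

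If $\deg_vG\geq2$, then (\ref{curve}) applies with $T\geq x^2$ and gives $|\mathcal{C}'|\leq y^{1/2}x^{o(1)}$. If $\deg_vG=0$, then $|\mathcal{C}'|\leq r$. So $G=G_1(u)v-G_0(u)$ with $G_0,G_1$ nonzero and coprime. At each point of $\mathcal{C}'$ the integer $G_1(u)$ divides $G_0(u)$, and hence the resultant of $G_0$ and $G_1$. If $G_1$ were not constant, the divisor bound would give $|\mathcal{C}'|\leq x^{o(1)}$.

Thus $n_p=F(m_p)$ on $\mathcal{C}'$ for some $F\in\Q[X]$ of degree at most $r$. Some $r+1$ of these $m_p$ lie in an interval of length $O(y^\vartheta)$. Lagrange interpolation at them gives a positive integer
$$
M\ll y^{\vartheta r(r+1)/2}\leq x^{1/8}
$$
such that $MF$ has integer coefficients, of size $x^{O(1)}$.\\

$\mathbf{3.}$ \emph{There is no such polynomial.} Every prime attached to $\mathcal{C}'$ divides the resultant of $f(X)$ and $M^df(F(X))$. This integer has size $x^{O(1)}$, so it must be zero. Therefore $F$ maps roots of $f$ to roots of $f$.

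Write $F=F_0+fW$ with $\deg F_0<d$. The polynomial $F_0$ is determined by its value at one root of $f$, so it belongs to a finite set depending only on $f$. The coefficients of $W$ therefore have a common denominator $O(M)$. At a point of $\mathcal{C}'$ we have $m_p>x^{2/3}$, and so
$$
W(m_p)=\frac{n_p-F_0(m_p)}{f(m_p)}\ll\frac x{m_p^3}+\frac1{m_p}\ll x^{-2/3}.
$$
Hence $W(m_p)=0$ and $F_0(m_p)=n_p\in[1,x]$. Since $m_p^2>x^{4/3}$, this forces $\deg F_0\leq1$. As $f$ has no rational root, $F_0$ is an affine map permuting the roots of $f$. It has finite order, so $F_0=X$ or $F_0=c-X$. The first gives $n_p=m_p$ and the second gives $n_p<0$. Both are impossible.
\end{proof}

\section{Roots of congruences and Proof of Theorem 1.1}
Let $g\in\Z[X]$ be monic and irreducible of degree $n\geq2$. Let $\alpha$ be a root and $\OO=\Z[\alpha]$, and write $N$ and $\Tr$ for the norm and trace of $\Q(\alpha)$. A nonzero $\xi\in\OO$ is called \emph{cyclic} if $\Z+\xi\OO=\OO$. In that case $\OO/\xi\OO=\Z/q\Z$ with $q=N(\xi)$, and the image of $\alpha$ is a root $\nu$ of $g$ modulo $q$. Put
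$$
\Psi_h(\xi)=\begin{cases}e(h\nu/q)&\mbox{ if $\xi$ is cyclic,}\\ 0&\mbox{ otherwise.}\end{cases}
$$
Let $\BB=\BB(R)$ be the set of $\xi\in\OO$ whose coordinates in the basis $1,\alpha,\ldots,\alpha^{n-1}$ lie in $[-R,R]$.

\begin{prop}\label{weyl}
Suppose that $n\leq3$, or that (\ref{Rstar}) holds. There is $\kappa=\kappa(n)>0$ such that, with $K=\lfloor R^\kappa\rfloor$,
\begin{equation}\label{W}
\sum_{\substack{\xi\in\BB\\ \xi\equiv\xi^\circ\ (\mathrm{mod}\ s)}}\Psi_h(\xi)\ll R^nK^{-1/3}
\end{equation}
uniformly for $1\leq|h|\leq K$, $1\leq s\leq K$ and $\xi^\circ\in\OO$.
\end{prop}

The proof takes up Sections 3.1--3.3. There $\kappa$ is sufficiently small, and $A\lesssim B$ means $A\ll K^CB$ with $C$ depending only on $n$. This notation absorbs factors $R^{o(1)}$.

\subsection{The roots along a line}
Consider a line $\xi=\xi^*+t\theta$, $t\in\Z$, where $\xi^*,\theta\in\OO$. In this subsection, subscripts on elements of $\Q(\alpha)$ denote conjugates. The quantities
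$$
P_{ij}=\theta_i\xi_j-\theta_j\xi_i,\qquad \Delta=\prod_{i<j}\frac{P_{ij}}{\alpha_j-\alpha_i}\in\Z,\qquad M=\Delta\disc(g)
$$
do not depend on $t$. Assume $\Delta\neq0$, and let $\omega\in\Q(\alpha)$ have the conjugates $\omega_i=\theta_i^{n-1}/\prod_{j\neq i}P_{ij}$. Then $M\omega$ is an algebraic integer, and partial fractions in $t$ give
\begin{equation}\label{pf}
\Tr(\omega/\xi)=1/q.
\end{equation}
For each $\ell$, embed the splitting field of $g$ in $\overline{\Q}_\ell$. We call $\ell$ \emph{simple} if $\ell\nmid N(\theta)\disc(g)$ and exactly one $P_{ij}$ with $i<j$ is not an $\ell$-adic unit. Primes not dividing $\disc(g)$ are unramified. So if $\ell\,\|\,\Delta$ and $\ell\nmid N(\theta)\disc(g)$, then $\ell$ is simple.

The next lemma is a form of the parametrization in~\cite{Ho2},~\cite{HB1} and~\cite[Section 3]{Le}. We need it without the condition $(q,\Delta)=1$.

\begin{lemma}\label{line}
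For each $\ell^a\,\|\,M$ there is a function $E_\ell$ on $\Z$, of period $\ell^a$ and with $|E_\ell|\leq1$, such that
$$
\Psi_h(\xi^*+t\theta)=e\big(h\Tr(\omega\alpha/\xi)\big)\prod_{\ell\mid M}E_\ell(t).
$$
If $\ell$ is simple, then $E_\ell(t)=e(hu_\ell\overline{(t+t_\ell)}/\ell^a)$ for some integers $t_\ell,u_\ell$ with $\ell\nmid u_\ell$.
\end{lemma}
\begin{proof}
If $\xi$ is cyclic, write $\nu-\alpha=\xi\zeta$ with $\zeta\in\OO$. By (\ref{pf}),
\begin{equation}\label{nu}
\nu/q=\Tr(\omega\zeta)+\Tr(\omega\alpha/\xi),\qquad \Tr(\omega\zeta)\in M^{-1}\Z.
\end{equation}
Put $\OO_\ell=\OO\otimes\Z_\ell$. The element $\xi$ is cyclic if and only if it is cyclic at every $\ell$, meaning that $\Z_\ell+\xi\OO_\ell=\OO_\ell$. For $\ell\nmid\disc(g)$ this says that at most one $\xi_i$ is a non-unit, so it is automatic when $\ell\nmid M$.

Let $\ell^a\,\|\,M$. Put $E_\ell(t)=0$ if $\xi$ is not cyclic at $\ell$. Otherwise choose $\zeta\in\OO_\ell$ with $\xi\zeta+\alpha\in\Z_\ell$, and put $E_\ell(t)=e(h\{\Tr(\omega\zeta)\}_\ell)$, where $\{\cdot\}_\ell$ is the $\ell$-adic fractional part. Two choices of $\zeta$ differ by an element of $(q/\xi)\Z_\ell$, so this is well defined by (\ref{pf}). The product formula follows from (\ref{nu}). If $\xi'\equiv\xi$ modulo $\ell^a$, then $\xi'$ is also cyclic at $\ell$, and
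$$
\xi'\zeta+\alpha\in\Z_\ell+\ell^a\OO_\ell=\Z_\ell+\ell^a\xi'\OO_\ell.
$$
For $\xi'$ we may therefore choose $\zeta'\equiv\zeta$ modulo $\ell^a$. This proves the periodicity.

Now let $\ell$ be simple, with $P_{12}$ the non-unit, and put $\rho=\xi/\theta$. The differences $\rho_j-\rho_i$ are independent of $t$, and $\rho_2-\rho_1$ has valuation $a$. Frobenius preserves the pair $\{1,2\}$, so it fixes $\rho_1$ modulo $\ell^a$. Hence $\rho_1\equiv\rho_2\equiv t+t_\ell$ modulo $\ell^a$ for some $t_\ell\in\Z$, and $\xi$ is cyclic at $\ell$ exactly when $\ell\nmid t+t_\ell$. In that case, with $\nu=\xi\zeta+\alpha$,
$$
\Tr(\omega\zeta)=\sum_i\frac{\nu-\alpha_i}{N(\theta)\rho_i\prod_{j\neq i}(\rho_j-\rho_i)}\equiv\frac{\alpha_2-\alpha_1}{N(\theta)\prod_{j\neq1}(\rho_j-\rho_1)}\cdot\frac1{t+t_\ell}
$$
modulo integral elements, since the terms $\omega_i\zeta_i$ with $i\geq3$ are integral. The constant on the right has valuation $-a$, which gives the stated form of $E_\ell$.
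\end{proof}

Put $m=\binom n2$, and call a line \emph{small} if $|\Delta|<R^{m-1/2}$. Suppose that $\theta$ has coordinates $\lesssim1$. For $\xi\in\BB$ we then have $\Tr(\omega\alpha/\xi)\lesssim R^m/|\Delta q|$. Since $q$ is monic of degree $n$ in the first coordinate, only $O(R^{n-1/(2n)})$ points of $\BB$ have $|q|<R^{n-1/2}$. Thus, on the lines in direction $\theta$ which are not small, we may replace $\Psi_h$ by $\prod E_\ell$ with a total absolute error
\begin{equation}\label{err}
\lesssim R^{n-1/(2n)}.
\end{equation}

\subsection{The case $n=2$, and all $n$ under Hypothesis $R^*$}
Take $\theta=1$. The lines are indexed by the last $n-1$ coordinates of $\xi$, and $\Delta$ is a product of $m$ pairwise non-proportional linear forms in them. The proportion of small lines is $O(R^{-1/(2m)})$.

Let $Z=R^{1/15}$. We discard two further sets of lines. The first consists of those for which $\Delta$ has a non-simple prime factor $\ell>Z$. Such a line reduces modulo $\ell$ into the singular locus of $\Delta=0$, which is empty or has codimension $2$. By the geometric sieve~\cite[Theorem 3.3]{Bh}, their proportion is $O(Z^{-1})$.

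The second consists of those with $j^2\mid\Delta$ for some $Z<j\leq Z^2$. The density of the condition $\ell^{2v}\mid\Delta$ is $O(\ell^{-2})$, because $\Delta$ is a squarefree polynomial. It is also $O(\ell^{-2v/m})$, because one of the linear forms must have valuation at least $2v/m$. So it is $O(\ell^{-4/3-2v/(3m)})$. The densities of $j^2\mid\Delta$ therefore have a convergent sum even after multiplication by $j^{1/(2m)}$. As $Z^4\leq R$, these lines have proportion $O(Z^{-1/(2m)})$.

On a remaining line, let $r$ be the part of $M$ supported on the simple primes not dividing $hs$, and put $q_1=s|M|/r$. A powerful number exceeding $Z^3$ has a square divisor $j^2$ with $j>Z$. If all its prime factors are at most $Z$, we may take $j\leq Z^2$. It follows that $q_1\lesssim R^{1/5}$, and hence $R^{3/10}\lesssim r$.

Split the sum over $t$ into classes modulo $q_1$. By Lemma~\ref{line} and the Chinese remainder theorem, each class gives a bounded multiple of a sum $\sum_{t\in I}e(u\overline t/r)$ with $(u,r)=1$ and $|I|\ll R/q_1$. This sum is $\lesssim Rq_1^{-1}r^{-1/2}+R^{1/2}$ by (\ref{Rstar}). For $n=2$ the same bound follows from completion and Weil's estimate, since then $r\ll R$. So each remaining line contributes $\lesssim R^{17/20}$. Together with (\ref{err}), this proves (\ref{W}) in these cases.

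\subsection{The case $n=3$}
Here $\Delta$ has size about $R^3$ while $t$ has only $O(R)$ values, so completion is not enough. We use the $q$-analogue of van der Corput's method, as in~\cite{HB1}.

\begin{lemma}\label{vdc}
Let $r$ be squarefree and $(u,r)=1$. Let $\Phi_1,\Phi_2$ be functions bounded by $1$, with periods $q_1,q_2$ coprime to $r$. If $I$ is an interval of at most $T$ integers and $1\leq H\leq T/\max(q_1,q_2)$, then
$$
\bigg|\frac1T\sum_{t\in I}\Phi_1(t)\Phi_2(t)\,e\bigg(\frac{u\overline{(t+t_0)}}r\bigg)\bigg|^4\ll\frac1H+Hr^\epsilon\left(\frac{r^{1/2}}T+\frac1{r^{1/2}}\right).
$$
\end{lemma}
\begin{proof}
We may take $t_0=0$. If $|\Theta|\leq1$, then shifting $t$ by multiples of $q_1$ and applying the Cauchy--Schwarz inequality gives
$$
\bigg|\frac1T\sum_{t\in I}\Phi_1(t)\Theta(t)\bigg|^2\ll\frac1H+\max_{1\leq j\leq H}\bigg|\frac1T\sum_{t,\,t+jq_1\in I}\Theta(t+jq_1)\overline{\Theta(t)}\bigg|.
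$$
Apply this once more to remove $\Phi_2$. What remains is an exponential sum modulo $r$ over an interval, with phase
$$
u\left(\frac1t-\frac1{t+j_1q_1}-\frac1{t+j_2q_2}+\frac1{t+j_1q_1+j_2q_2}\right),\qquad 1\leq j_1,j_2\leq H.
$$
If $\ell\mid r$ and $\ell\nmid2j_1j_2$, this function has a simple pole at $0$ modulo $\ell$. By Weil's bound, the complete sum modulo $\ell$ with any additive twist is then $O(\ell^{1/2})$. So the twisted complete sums modulo $r$ are $O(Hr^{1/2+\epsilon})$, and completion gives the result.
\end{proof}

Write $\xi=a+b\alpha+c\alpha^2$. We may restrict (\ref{W}) to $\BB'=\{\xi\in\BB\ | \ c\neq0\}$. We use the directions $\theta=\alpha-k$ for $1\leq k\leq K$. The lines in the $k$-th direction are indexed by the pairs $(a_k,c)$, where $a_k=a+bk+ck^2$. From $\xi\in a_k+\Z\theta+c\theta^2$ we get $P_{ij}=(\alpha_j-\alpha_i)(c\theta_i\theta_j-a_k)$. Hence
$$
\Delta=-N(a_k-c\beta_k),\qquad \beta_k=\frac{N(\alpha-k)}{\alpha-k}\in\OO\setminus\Z.
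$$

Let $Y=R^{11/20}$. Consider the ideals $\fl=l\OO+(\alpha-\nu)\OO$, where
$$
l=\ell_1\ell_2,\qquad Y<\ell_1\leq2Y<\ell_2\leq4Y,\qquad g(\nu)\equiv0\pmod l.
$$
There are $O(Y^2)$ of them, and $\OO/\fl=\Z/l\Z$. A nonzero element of norm $R^{O(1)}$ lies in $O(1)$ of them. Define
$$
G_k(\xi)=\#\{\fl\ | \ a_k-c\beta_k\in\fl\},\qquad \mu=\sum_{\fl}\frac1l.
$$
Then $\mu\asymp(\log R)^{-2}$ by the prime ideal theorem. The weight $G_k$ is bounded on $\BB'$ and constant on lines in the $k$-th direction. Where it is nonzero, $\Delta$ has a factor $\ell_1\ell_2$. The next lemma says that such lines cover $\BB'$ almost evenly.

\begin{lemma}\label{var}
If $K\leq R^{1/20}$, then
$$
\sum_{\xi\in\BB'}\Big(\sum_{k\leq K}G_k(\xi)-K\mu\Big)^2\ll KR^3.
$$
\end{lemma}
\begin{proof}
Expand the square of $\sum_k(G_k-\mu)$. The diagonal contributes $O(KR^3)$. Let $j=k-k'\neq0$, and use the coordinates $y=a+bk'$, $b$, $c$. Then $G_{k'}$ depends only on $y$ and $c$, while $b$ runs over an interval $I_y$ which does not depend on $c$. There are $O(KR)$ values of $y$. So it is enough to prove, for each $y$, that
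\begin{equation}\label{goal}
\sum_{0<|c|\leq R}\Big|\sum_{b\in I_y}(G_k(\xi)-\mu)\Big|\ll R^{19/10}.
\end{equation}
Define $z_\fl\in\Z$ by $jz_\fl\equiv\beta_k-k^2$ modulo $\fl$. Since $a_k=y+jb+ck^2$, the condition $a_k-c\beta_k\in\fl$ reads $b\equiv cz_\fl-\overline jy$ modulo $l$. Detecting it with additive characters gives
$$
\sum_{b\in I_y}(G_k(\xi)-\mu)=\sum_{0<|u|<4Y^2}\frac1{|u|}\sum_\fl\gamma(u,\fl,y)\,e\left(\frac{cuz_\fl}l\right),
$$
where $|\gamma|\leq1$ and $\gamma$ does not depend on $c$.

Fix $u$. We claim that an arc of length $1/R$ contains $uz_\fl/l$ modulo $1$ for only $O(Y^2R^{-1/2})$ ideals $\fl$. Dirichlet's theorem, applied to the center of the arc, gives $1\leq v\leq R^{1/2}$ with $\|vuz_\fl/l\|\leq2R^{-1/2}$ for all these $\fl$. Hence
$$
vu(\beta_k-k^2)-jw\in\fl
$$
for some integer $w\ll Y^2R^{-1/2}$. This element is nonzero, as $\beta_k$ is irrational. So each $w$ allows $O(1)$ ideals, and the claim follows.

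By the claim,
\begin{align*}
\sum_{|c|\leq R}\Big|\sum_\fl\gamma(u,\fl,y)\,e\left(\frac{cuz_\fl}l\right)\Big|^2&\ll\sum_{\fl,\fl'}\min\left(R,\left\|\frac{uz_\fl}l-\frac{uz_{\fl'}}{l'}\right\|^{-1}\right)\\
&\ll Y^4R^{1/2}\log R.
\end{align*}
Apply the Cauchy--Schwarz inequality in $c$ and sum over $u$. The left side of (\ref{goal}) is then $\ll Y^2R^{3/4}\log^2R=R^{37/20}\log^2R$.
\end{proof}

Let $F(\xi)$ be $\Psi_h(\xi)$ times the indicator function of $\xi\equiv\xi^\circ$ modulo $s$. We next show that for each $k\leq K$,
\begin{equation}\label{FG}
\sum_{\xi\in\BB'}F(\xi)G_k(\xi)\lesssim R^{3-1/160}.
\end{equation}

There are $\lesssim R^2$ pairs $(a_k,c)$. As $-\Delta$ is a monic cubic in $a_k$, only $O(R^{11/6})$ of them give small lines, and we discard these. We also discard the lines with $j^2\mid\Delta$ for some $j>R^{1/15}$. To count them, let $w=\gcd(a_k,c)$. There are $\lesssim R^{2-1/60}$ pairs with $w>R^{1/60}$. Otherwise, the value of the cubic form $\Delta$ at the primitive pair $(a_k/w,c/w)$ is divisible by $i^2$, where
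$$
i=j/(j,w^2),\qquad R^{1/30}<i\lesssim R^{3/2}.
$$
The polynomial $N(X-\beta_k)$ has a nonzero discriminant $\lesssim1$. By~\cite{Hx} it has $\lesssim1$ roots modulo $i^2$. So the primitive pair lies in one of $\lesssim1$ lattices of index $i^2$, and each of these has $\lesssim1+R^2/i^2$ primitive points in our range. Summing over $i$ and $w$, we have discarded $\lesssim R^{2-1/60}$ lines in all.

Take a remaining line on which $G_k\neq0$. The powerful part of $\Delta$ is at most $R^{1/5}$, and $\ell_1\ell_2\,\|\,\Delta$. Let $r$ be the product of the primes $\ell\,\|\,\Delta$ which do not divide $hs\ell_1\ell_2g(k)\disc(g)$. All of them are simple. Put $q_2=\ell_2$ and $q_1=s|M|/(r\ell_2)$. Then
$$
(q_1q_2,r)=1,\qquad q_1,q_2\lesssim R^{3/4},\qquad R^{6/5}\lesssim r\lesssim R^{19/10}.
$$
By Lemma~\ref{line}, the sum of $\prod E_\ell$ over the line, with the congruence modulo $s$, has the form treated in Lemma~\ref{vdc}. Taking $T=2R+1$ and $H=R^{1/40}$ shows that it is $\lesssim R^{1-1/160}$. With (\ref{err}), this proves (\ref{FG}).

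Finally, write $1=(K\mu)^{-1}\sum_kG_k-(K\mu)^{-1}(\sum_kG_k-K\mu)$. By (\ref{FG}), Lemma~\ref{var} and the Cauchy--Schwarz inequality,
$$
\sum_{\xi\in\BB'}F(\xi)\ll\mu^{-1}\left(K^CR^{3-1/160}+R^3K^{-1/2}\right)\ll R^3K^{-1/3}.
$$
This completes the proof of Proposition~\ref{weyl}.

\subsection{Prime factors slightly larger than $x$}
\begin{theorem}\label{gap}
Let $g\in\Z[X]$ be irreducible of degree $n\geq2$. Suppose that $n\leq3$, or that (\ref{Rstar}) holds. There is $\eta_0>0$ such that, uniformly for $x\leq P\leq x^{1+\eta_0}$,
$$
\#\{P<p\leq2P\ | \ p\textrm{ divides }g(m)\textrm{ for some }|m|\leq x\}\ll\frac x{\log x}.
$$
\end{theorem}
\begin{proof}
The result follows from Chebyshev's bound when $P\ll x$. After rescaling the variable, we may therefore assume that $g$ is monic and $P\geq2x$.

For $p$ and $m$ as in the statement, $\mathfrak{p}=p\OO+(\alpha-m)\OO$ is an invertible prime ideal of degree one. The group $\mathrm{Pic}(\OO)$ has finite order $h_0$, so we may restrict $\mathfrak{p}$ to one class. Fix a prime ideal $\mathfrak{p}_0$ of degree one in this class, coprime to $\disc(g)$, and let $j$ be the norm of $\mathfrak{p}_0^{h_0-1}$. Then $\mathfrak{p}_0^{h_0-1}\mathfrak{p}=\xi\OO$. By Dirichlet's unit theorem we can take $\xi\in\BB(R)$ with $R\asymp P^{1/n}$. This $\xi$ is cyclic, with $q=\pm jp$ and $\nu\equiv m$ modulo $p$. Hence
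$$
\left\|\frac{j\nu}q\right\|\leq\frac xP\leq\frac1{2H},\qquad H=\left\lfloor\frac P{2x}\right\rfloor.
$$
Take $\eta_0=\kappa/(20n)$, so that $H\leq K^{1/10}$. For all $\xi\in\BB$ define
$$
w(\xi)=\frac1H+\frac1H\sum_{0<|h|<H}\left(1-\frac{|h|}H\right)\Psi_{jh}(\xi).
$$
For cyclic $\xi$ this is a normalized Fej\'er kernel at $j\nu/q$, and otherwise it is $1/H$. Thus $w\geq0$ everywhere, and $w\geq4/\pi^2$ at the elements constructed above.

Let $\varrho(s)$ be the proportion of classes $\xi$ modulo $s$ with $s\mid N(\xi)$. This function is multiplicative. Also $\varrho(\ell)<1$ and $\varrho(\ell)=\rho_g(\ell)/\ell+O(\ell^{-2})$, where $\rho_g(\ell)$ is the number of roots of $g$ modulo $\ell$. For squarefree $s\leq K$, Proposition~\ref{weyl} gives
$$
\sum_{\xi\in\BB,\ s\mid N(\xi)}w(\xi)=\varrho(s)\frac{|\BB|}H+O(s^nR^nK^{-1/3}).
$$
This is a sieve problem of dimension one. Apply Selberg's sieve~\cite[Chapter 6]{IK} with the primes $\ell\nmid j$ up to $z=K^{1/(20n)}$. The elements of norm $\pm jp$ survive, so their number is
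$$
\ll\frac{R^n}{H\log z}+z^{2n+3}R^nK^{-1/3}\ll\frac{R^n}{H\log R}\ll\frac x{\log x}.
$$
Different primes $p$ give different elements $\xi$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem 1.1}
We show that for all small $\eta>0$,
\begin{equation}\label{mid}
\#\{x<p\leq x^{1+\eta}\ | \ p\textrm{ is repeated}\}\ll\eta x+\frac x{\log x},
\end{equation}
with an implied constant independent of $\eta$. In cases i) and iii) this is Theorem~\ref{gap} with $g=f$, summed over $O(1+\eta\log x)$ dyadic ranges.

In case ii), let $p>x$ divide $f(m)$ and $f(m')$, where $1\leq m<m'\leq x$. Modulo a prime above $p$ in the splitting field, we have $m\equiv\alpha$ and $m'\equiv\beta$ for some roots $\alpha,\beta$ of $f$. They are distinct, since $p\nmid m-m'$. Let $\gamma=a\alpha+b\beta$ be as in the hypothesis.

If $\gamma$ is irrational with minimal polynomial $g\in\Z[X]$, then $p\mid g(am+bm')$. So Theorem~\ref{gap} applies, with $x$ replaced by $(|a|+|b|)x$. If $\gamma$ is rational, then a rational affine map sends $\alpha$ to $\beta$. As in Step 3 of Section 2, this map is $c-X$, so $\alpha+\beta=c\in\Q$. Then $p$ divides the numerator of $m+m'-c$. This is nonzero, because $p\mid f(m)$ forces $m$ to be large. Hence $p\ll x$, and there are $O(x/\log x)$ such primes. This proves (\ref{mid}).

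By (\ref{large}) and (\ref{mid}), we have $\limsup B(x)/x\ll\eta$ for every small $\eta$. Therefore $B(x)=o(x)$, and Lemma~\ref{cheb} gives (\ref{conj}).

\section{Polynomials of higher degree}
\subsection{Examples}
Condition ii) of Theorem~\ref{main} holds for the following three families.

$\mathbf{1.}$ Quartics with Galois group $(\Z/2\Z)^2$. Any two roots are exchanged by an involution, so their sum has degree at most $2$. For instance,
$$
\log[1^4+1,2^4+1,\ldots,x^4+1]\sim3x\log x.
$$

$\mathbf{2.}$ Sextics with a root $\sqrt D+\gamma$, where $D\in\Z$ is not a square and $\Q(\gamma)$ is a cyclic cubic field. The sum or the difference of any two roots lies in $\Q(\gamma)$.

$\mathbf{3.}$ Irreducible octics with a root $\sqrt{D_1}+\sqrt{D_2}+\sqrt{D_3}$, where $D_i\in\Z$. The sum or the difference of any two roots involves at most one square root. Thus $\log L_f(x)\sim7x\log x$ for
$$
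f=X^8-40X^6+352X^4-960X^2+576,
$$
the minimal polynomial of $\sqrt2+\sqrt3+\sqrt5$.

\subsection{The lower bound in Theorem 1.2}
Lee~\cite[Theorem 1.1]{Le} proved that there are $\varepsilon_d,b_d>0$ such that, for large $X$, at least $b_dX$ integers $m\in(X,2X]$ have a prime factor of $f(m)$ exceeding $m^{1+\varepsilon_d}$. He also reports an independent result of this kind by Hu.

Take $\eta=\varepsilon_d/2$ and a large constant $C$. Let $S_1$ and $S_2$ be the sums of $v_p(Q)\log p$ over $Cx<p\leq x^{1+\eta}$ and over $p>x^{1+\eta}$ respectively. The primes in $(x,Cx]$ contribute $O(x)$ to (\ref{Q}). So (\ref{Q}) and Lee's theorem with $X=x/2$ give
$$
S_1+S_2=(d-1)x\log x+O(x),\qquad S_2\geq\tfrac12b_dx\log x.
$$

As in~\cite{Sa}, a prime $p>Cx$ divides at most $d-1$ of the values $f(m)$. Indeed, write $f=f_dX^d+f_{d-1}X^{d-1}+\cdots$, and suppose that $m_1,\ldots,m_d\in[1,x]$ are distinct roots modulo $p$. Then $p$ divides $f_d\sum m_i+f_{d-1}$, so this integer is zero. The $m_i$ are then bounded, which is incompatible with $p\mid f(m_1)$.

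Hence the primes in $S_1$ contribute at least $S_1/(d-1)$ to $\log L_f(x)$. By (\ref{large}), those in $S_2$ contribute $S_2+O(x)$. Therefore
$$
\log L_f(x)\geq x\log x+\frac{d-2}{d-1}S_2+O(x),
$$
and (\ref{lower}) holds with $c_d=b_d/4$.

\begin{thebibliography}{BHB}
\bibitem[Bh]{Bh} M. Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.
\bibitem[BHB]{BHB} T. D. Browning, D. R. Heath-Brown, \emph{Plane curves in boxes and equal sums of two powers}, Math. Z. 251 (2005), 233--247.
\bibitem[C]{C} J. Cilleruelo, \emph{The least common multiple of a quadratic sequence}, Compos. Math. 147 (2011), 1129--1150.
\bibitem[HB1]{HB1} D. R. Heath-Brown, \emph{The largest prime factor of $X^3+2$}, Proc. London Math. Soc. (3) 82 (2001), 554--596.
\bibitem[HB2]{HB2} D. R. Heath-Brown, \emph{Counting rational points on algebraic varieties}, Lecture Notes in Math. 1891, Springer, 2006, 51--95.
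\bibitem[HT]{HT} T. Hilberdink, L. T\'oth, \emph{On the average value of the least common multiple of $k$ positive integers}, J. Number Theory 169 (2016), 327--341.
\bibitem[Ho1]{Ho1} C. Hooley, \emph{On the greatest prime factor of a quadratic polynomial}, Acta Math. 117 (1967), 281--299.
\bibitem[Ho2]{Ho2} C. Hooley, \emph{On the greatest prime factor of a cubic polynomial}, J. Reine Angew. Math. 303/304 (1978), 21--50.
\bibitem[Hx]{Hx} M. N. Huxley, \emph{A note on polynomial congruences}, Recent Progress in Analytic Number Theory, Vol. 1, Academic Press, 1981, 193--196.
\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem[K]{K} S. Kim, \emph{On the reciprocal sum of lcm of $k$-tuples}, arXiv:2106.01638.
\bibitem[Le]{Le} Y. Lee, \emph{Explicit bounds for large prime factors of values of irreducible polynomials}, arXiv:2612.42998.
\bibitem[MR]{MR} J. Maynard, Z. Rudnick, \emph{A lower bound on the least common multiple of polynomial sequences}, Riv. Mat. Univ. Parma 12 (2021), 143--150.
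\bibitem[OAI]{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026, github.com/openai/math, revision 0a7d702ba75d.
\bibitem[Ra]{Ra} A. Radomskii, \emph{Lattice points on short arcs and divisors in short intervals}, arXiv:2612.26799.
\bibitem[RZ]{RZ} Z. Rudnick, S. Zehavi, \emph{On Cilleruelo's conjecture for the least common multiple of polynomial sequences}, Rev. Mat. Iberoam. 37 (2021), 1441--1458.
\bibitem[Sa]{Sa} A. Sah, \emph{An improved bound on the least common multiple of polynomial sequences}, J. Th\'eor. Nombres Bordeaux 32 (2020), 891--899.
\bibitem[Si]{Si} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005), 333--350.
\bibitem[Vi]{Vi} I. Viglino, \emph{Least common multiples of polynomial values: averaging, ray classes, and Galois statistics}, arXiv:2610.39911.
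\bibitem[Vo]{Vo} P. Vojta, \emph{A more general abc conjecture}, Int. Math. Res. Not. 1998, no. 21, 1103--1116.
\end{thebibliography}

\end{document}
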